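\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Notify}{\textsc{Notify}}
\newcommand{\smparagraph}[1]{\par\addvspace{0.2cm}\noindent\textbf{#1}}

\title{A Short Proof of Polylogarithmic Update Time for\\ Fully Dynamic Maximal Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behnezhad, Derakhshan, Hajiaghayi, Stein, and Sudan [FOCS'19] proved that a \emph{maximal independent set} (MIS) can be maintained under edge insertions and deletions, against an oblivious adversary, with $O(\log^2\Delta\cdot\log^2 n)$ expected time and $O(1)$ expected adjustments per update, where $n$ counts the vertices and $\Delta$ bounds the degrees. We give a short, self-contained proof of this theorem. The proof yields the better time bound $O(\log^2\Delta\cdot\log n)$, which drops to $O(\log\Delta\cdot\log n)$ if search trees are replaced by linked lists.

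We run the random greedy algorithm side by side on the graphs before and after an update. One counting argument shows that at each of the $n$ steps, the two runs begin to disagree on at most $2/n$ vertices in expectation. A vertex on which they begin to disagree at step $i$ can be repaired with $O(\min\{\Delta,\frac{n\log n}{i}\})$ tree operations. Summing over $i$ proves the theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

A maximal independent set (MIS) is a set of pairwise non-adjacent vertices to which no further vertex can be added. It is a basic tool for breaking symmetry in parallel computation~\cite{Luby}, and it underlies algorithms for matching~\cite{YYI} and clustering~\cite{ACN}.

In the \emph{fully dynamic} problem, edges are inserted and deleted one at a time, and an MIS must be available after each update. The costs of an update are its running time and its number of \emph{adjustments}, that is, of vertices that enter or leave the MIS. Throughout, the adversary is \emph{oblivious}: the updates do not depend on the algorithm's random choices.

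\smparagraph{Related Work on Dynamic MIS.}
Censor-Hillel, Haramaty, and Karnin~\cite{CHK} showed that the greedy MIS over a random vertex order needs at most one adjustment per update in expectation. Finding these adjustments quickly is a separate problem. Assadi, Onak, Schieber, and Solomon obtained amortized update times of $O(m^{3/4})$~\cite{AOSS18} and then $\widetilde O(\min\{\sqrt n,m^{1/3}\})$~\cite{AOSS19} on graphs with $m$ edges. Polylogarithmic bounds were reached independently by Behnezhad, Derakhshan, Hajiaghayi, Stein, and Sudan~\cite{BDHSS}, with $O(\log^2\Delta\cdot\log^2 n)$ expected time, and by Chechik and Zhang~\cite{CZ}, with $O(\log^4 n)$. Recently, Blelloch, Brady, Dhulipala, Fineman, and Lo~\cite{BBDFL} gave a parallel algorithm for batches of updates with $O(\log^3 n)$ expected work per update. Restricted to single updates, their analysis is the simplest earlier one that we know.

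\smparagraph{Our Contribution.}
We give a short proof of the main theorem of~\cite{BDHSS}, with a time bound that is smaller by a factor of $\log n$.

\begin{theorem}[main result]\label{thm:main}
An MIS of a fully dynamic graph can be maintained against an oblivious adversary so that every update takes $O(\log^2\Delta\cdot\log n)$ expected time and causes at most one adjustment in expectation.
\end{theorem}

Both bounds hold for each individual update, with no amortization. The proof uses nothing from the literature except balanced search trees and binary heaps. A routine change of data structure saves another factor (Section~\ref{sec:lists}).

\begin{corollary}\label{cor:lists}
The expected update time in Theorem~\ref{thm:main} can be reduced to $O(\log\Delta\cdot\log n)$.
\end{corollary}

\subsection{Other Implications}

As in~\cite{BDHSS}, we maintain the greedy MIS over a random order together with each vertex's \emph{eliminator}, the MIS vertex that removes it. Grouping vertices by eliminator gives a correlation clustering whose expected number of disagreements is at most three times the optimum~\cite{ACN}. This clustering is therefore maintained within the same time bounds. By Theorem~\ref{thm:affected} below, at most one vertex per update changes its cluster label in expectation.

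\section{Our Techniques}\label{sec:techniques}

The greedy algorithm takes $n$ steps, and each vertex is killed at one of them. Run it with the same order on the graphs before and after an update. A vertex $v$ is \emph{affected} if the two runs kill it at different steps, and then $\tau(v)$ denotes the earlier of these two steps.

The update algorithm processes only the affected vertices. For each such $v$, it reads only the neighbors that are still alive at step $\tau(v)$ in one of the runs. By a standard degree bound there are $O(n\log n/\tau(v))$ of them. So we need to know how many affected vertices there are for each value of $\tau$.

\begin{theorem}\label{thm:affected}
Fix two graphs on the same $n$ vertices that differ in one edge, and order the vertices uniformly at random. For every $i\in\{1,\dots,n\}$, the expected number of affected vertices $v$ with $\tau(v)=i$ is at most
\[
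\frac{2(n-i)}{n(n-1)}\le\frac2n .
\]
In particular, the expected number of affected vertices is at most $1$.
\end{theorem}

To prove this, we count the pairs $(x,y)$ such that $y$ is alive in both runs and processing $x$ next would kill $y$ in just one of them. There are two such pairs at the start. Suppose that $y$ has $r$ neighbors that are adjacent to it and alive in both runs. Then one choice of the next vertex lets the pair $(x,y)$ create up to $r$ new pairs, while $r+2$ choices destroy it. So the expected number of pairs decreases, whatever the degrees are.

\smparagraph{Comparison with Earlier Proofs.}
In~\cite{BDHSS}, the cost of every affected vertex is governed by the earlier endpoint of the updated edge, so the number of affected vertices must be bounded conditionally on that endpoint's rank. This is done by rotating ranks along propagation paths, and it relies on a logarithmic bound on the depth of parallel greedy. The proof in~\cite{CZ} needs several conditional versions of the influence-set analysis of~\cite{CHK}. The proof in~\cite{BBDFL} introduces an auxiliary greedy process with undecided vertices and edges. It shows that the influence set of this process covers all adjustments, bounds the chance that a given step adds to that set, and charges each member for its two-hop neighborhood.

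Theorem~\ref{thm:affected} counts exactly the vertices that the algorithm processes. We therefore need no influence set, no two-hop charging, no depth bound, and no conditioning on the ranks of the endpoints. The same count also bounds the adjustments. (We do not reprove the vertex-update bound of~\cite{BDHSS} or the batch bounds of~\cite{BBDFL}; Theorem~\ref{thm:main} needs neither.)

\smparagraph{Sources of the Ideas.}
Storing eliminator ranks and repairing them in rank order is the method of~\cite{BDHSS}. Keeping edges by how long they survive follows the nested subgraphs of~\cite{CZ} and the matching algorithm of~\cite{BDHSS}. The degree bound goes back to Blelloch, Fineman, and Shun~\cite{BFS}. Charging work step by step against that bound, and offsetting the spread of a change by its elimination, both appear in~\cite{BBDFL}.

The comparison of $r$ with $r+2$ is due to Dalirrooyfard, Makarychev, and Mitrovi\'c~\cite{DMM24,DMM26}. They apply it to ``dangerous paths'' in a single run, and so reprove the query bound of Yoshida, Yamamoto, and Ito~\cite{YYI}. The last sentence of Theorem~\ref{thm:affected} can also be deduced from their bound on query paths. What we add is the application to disagreements between two runs, the resulting bound for each step, and an update rule whose cost that bound controls directly.

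\section{Preliminaries}\label{sec:prelim}

\smparagraph{Notation.}
The vertex set $V$ is fixed and has size $n\ge2$. All degrees are at most $\Delta$, where $2\le\Delta\le n$; the algorithm need not know $\Delta$. We write $N(v)$ for the set of neighbors of $v$. A \emph{ranking} is a bijection $\pi:V\to\{1,\dots,n\}$, and $x_i$ is the vertex of rank $i$. A vertex is \emph{earlier} than another if its rank is smaller.

\smparagraph{Greedy MIS.}
All vertices of a graph $G$ start out \emph{alive}. At step $i=1,\dots,n$, if $x_i$ is alive, then it joins the MIS $I$ and \emph{kills} itself and its alive neighbors. Let $k(v)$ be the step at which $v$ is killed, and call $x_{k(v)}$ the \emph{eliminator} of $v$. Then
\begin{equation}\label{eq:k}
k(v)=\min\{\pi(u): u=v \text{ or } u\in N(v)\cap I\}.
\end{equation}
Thus $k(v)\le\pi(v)$, with equality exactly when $v\in I$.

Let $U_i=\{v:k(v)\ge i\}$ be the set of vertices alive just before step $i$. These sets shrink as $i$ grows. The set $U_i$ is determined by $x_1,\dots,x_{i-1}$ and contains none of them. If $\pi$ is uniformly random, then given $x_1,\dots,x_{i-1}$, the vertex $x_i$ is uniform among the other $n-i+1$ vertices.

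The next fact is well known~\cite{BFS}. Its short proof is in Appendix~\ref{app:degree}.

\begin{proposition}\label{prop:degree}
Fix $G$ and let $\pi$ be uniformly random. With probability at least $1-n^{-3}$, for every $i$ the maximum degree of $G[U_i]$ is at most $10n\ln n/i$.
\end{proposition}

\smparagraph{One Update.}
From now on, $G$ and $G'$ are the graphs before and after the insertion or deletion of an edge $ab$. We write $N',I',k',U_i'$ for the objects defined from $G'$ and the same ranking. We also use the following notation.
\begin{itemize}[itemsep=1pt]
\item $\A=\{v:k(v)\ne k'(v)\}$ is the set of \emph{affected} vertices.
\item For $v\in\A$, let $\tau(v)=\min\{k(v),k'(v)\}$. Let $\A_i=\{v\in\A:\tau(v)=i\}$. So $\A_i$ consists of the vertices that are alive in both runs before step $i$ and in exactly one run after it.
\item A vertex is \emph{flipped} if it lies in exactly one of $I$ and $I'$. Flipped vertices are affected.
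\item $D_i$ is the larger of the maximum degrees of $G[U_i]$ and $G'[U_i']$ (zero for an empty graph).
\end{itemize}

\section{Data Structures \& The Algorithm}\label{sec:algorithm}

This section is deterministic. It proves the following bound for every ranking.

\begin{lemma}\label{lem:update}
The greedy MIS and the data structures below can be updated from $G$ to $G'$ in time
\[
O\Big((1+|\A|)\log n+\log\Delta\cdot\sum_{i=1}^n|\A_i|\,D_i\Big).
\]
\end{lemma}

\subsection{Data Structures}

For each vertex $v$ we store two things.
\begin{itemize}[itemsep=1pt]
\item A number $K(v)$, which between updates is the rank of the eliminator of $v$. The MIS is the set of vertices with $K(v)=\pi(v)$.
\item A balanced search tree $T(v)$ of the edges $uv$ at $v$. The edges are sorted by their \emph{label} $\min\{K(u),K(v)\}$, with ties broken by $\pi(u)$.
\end{itemize}
An edge can be found, inserted, or deleted in its two trees in $O(\log\Delta)$ time, since its label can be computed from $K$.

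\smparagraph{Pre-processing Step.}
We draw $\pi$ uniformly at random, once and for all. We then run the greedy algorithm on the initial graph and build the trees. For an initial graph with $m$ edges, this takes $O(n+m\log\Delta)$ time.

\subsection{The Algorithm}

Name the endpoints of the updated edge so that $\pi(a)<\pi(b)$. The algorithm uses a binary heap $Q$ of vertices ordered by rank, which is empty between updates. Each vertex $v$ in $Q$ carries a threshold $t(v)$, and a flag records whether a vertex is in $Q$.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Algorithm 1.} Handling the insertion or deletion of the edge $ab$.
\begin{enumerate}[itemsep=1pt,topsep=4pt,leftmargin=22pt]
\item\label{l:edge} Insert the edge into, or delete it from, $T(a)$ and $T(b)$.
\item\label{l:seed} If $K(a)=\pi(a)$, call $\Notify(b,\pi(a))$.
\item While $Q$ is not empty, extract its earliest vertex $v$ and do the following:
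\item\label{l:list} \quad $L\gets\{u\in N'(v):K(u)\ge t(v)\}$.
\item\label{l:key} \quad $K(v)\gets\min\big(\{\pi(v)\}\cup\{\pi(u):u\in L,\ K(u)=\pi(u)\}\big)$.
\item\label{l:relabel} \quad For each $u\in L$, move the edge $uv$ to its new label in $T(u)$ and $T(v)$.
\item\label{l:flip} \quad If $v$ entered or left the MIS in Line~\ref{l:key}, call $\Notify(u,\pi(v))$ for each $u\in L$.
\end{enumerate}
$\Notify(u,i)$: if $K(u)\ge i$ and $u\notin Q$, set $t(u)\gets i$ and insert $u$ into $Q$.
\end{minipage}}
\end{center}

\subsection{Correctness \& The (Parametrized) Running Time}

Say that $x$ \emph{disturbs} $v$ if $\pi(x)\le k(v)$ and one of the following holds: $x$ is a flipped vertex in $N'(v)$, or $(x,v)=(a,b)$ and $a\in I$.

\begin{observation}\label{obs:disturb}
A vertex $v$ is affected if and only if some vertex disturbs it. In that case, the earliest vertex that disturbs $v$ has rank $\tau(v)$.
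\end{observation}

\begin{proof}
By~\eqref{eq:k}, $k(v)$ and $k'(v)$ are the least ranks in $S=\{v\}\cup(N(v)\cap I)$ and $S'=\{v\}\cup(N'(v)\cap I')$. They differ exactly when $S\triangle S'$ has a vertex of rank at most $k(v)$, and then the least rank in $S\triangle S'$ is $\tau(v)$.

It remains to see that the vertices of $S\triangle S'$ of rank at most $k(v)$ are those that disturb $v$. Let $x$ be earlier than $v$. If $(x,v)\ne(a,b)$, then $x$ is adjacent to $v$ in both graphs or in neither, so $x\in S\triangle S'$ exactly when $x$ is a flipped neighbor. The vertex $a$ is not flipped, because the two graphs agree on the vertices of rank at most $\pi(a)$. So for $(x,v)=(a,b)$, we have $x\in S\triangle S'$ exactly when $a\in I$.
\end{proof}

\begin{claim}\label{cl:correct}
Algorithm~1 extracts exactly the affected vertices, once each. When it extracts $v$, we have $t(v)=\tau(v)$, and Line~\ref{l:key} sets $K(v)$ to $k'(v)$.
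\end{claim}

\begin{proof}
We always have $K(u)\le\pi(u)$, so Line~\ref{l:flip} only inserts vertices later than $v$. Hence vertices are extracted in increasing order of rank, and at most once. Fix $v$ and assume the claim for all earlier vertices.

Consider the calls $\Notify(v,i)$ that pass the test $K(v)\ge i$. They are made on behalf of earlier vertices, while $K(v)$ still equals $k(v)$. By induction, an earlier vertex $x$ makes the calls in Line~\ref{l:flip} exactly when it is flipped. If such an $x$ lies in $N'(v)$ and $\pi(x)\le k(v)$, then $v$ is in the list $L$ of $x$, since $t(x)\le\pi(x)$. Taking Line~\ref{l:seed} into account, the calls that pass the test are thus exactly the calls $\Notify(v,\pi(x))$ for which $x$ disturbs $v$. They arrive in increasing order of $\pi(x)$. By Observation~\ref{obs:disturb}, $v$ enters $Q$ if and only if $v\in\A$, and then $t(v)=\tau(v)$.

When $v$ is extracted, every earlier vertex $u$ has $K(u)=k'(u)$ by induction, and later vertices cannot attain the minimum in Line~\ref{l:key}. So this line evaluates~\eqref{eq:k} for $G'$, except that it sees only the neighbors in $L$. These suffice: if the new eliminator $u$ of $v$ is not $v$ itself, then $K(u)=\pi(u)=k'(v)\ge\tau(v)$, so $u\in L$.
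\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:update}]
By Claim~\ref{cl:correct}, the algorithm ends with $K=k'$. Consider the iteration that extracts $v$. We have $K(v)\ge t(v)$ both before and after Line~\ref{l:key}. So the edges from $v$ to $L$ are those with label at least $t(v)$, which form a suffix of $T(v)$. Every other edge $uv$ keeps its label $K(u)$. Hence the trees stay correct, and the iteration takes $O((1+|L|)\log\Delta)$ time apart from heap operations.

To bound $|L|$, we show that for every $i\le\tau(v)$,
\begin{equation}\label{eq:size}
|\{u\in N'(v):K(u)\ge i\}|\le 2D_i+1 .
\end{equation}
Each $K(u)$ equals $k(u)$ or $k'(u)$, so each $u$ counted here lies in $U_i$ or in $U_i'$, while $v$ lies in both. Thus $uv$ is an edge of $G[U_i]$, an edge of $G'[U_i']$, or the updated edge. This proves~\eqref{eq:size}, and so $|L|\le2D_{\tau(v)}+1$.

Finally, each affected vertex accounts for two heap operations of cost $O(\log n)$, and Line~\ref{l:edge} costs $O(\log\Delta)$. Adding these costs gives the lemma.
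\end{proof}

\section{Counting Affected Vertices: Proof of Theorem~\ref{thm:affected}}\label{sec:analysis}

Write $N_i(y)=N(y)\cap U_i$ and $N_i'(y)=N'(y)\cap U_i'$. Call an ordered pair $(x,y)$ \emph{critical at step $i$} if
\[
y\in U_i\cap U_i'\qquad\text{and}\qquad x\text{ lies in exactly one of }N_i(y)\text{ and }N_i'(y).
\]
Let $Z_i$ be the number of such pairs. At step~$1$ the critical pairs are $(a,b)$ and $(b,a)$, so $Z_1=2$.

A vertex $y\in U_i\cap U_i'$ is killed at step $i$ in $G$ exactly when $x_i\in N_i(y)\cup\{y\}$, and likewise in $G'$. Therefore
\begin{equation}\label{eq:fire}
y\in\A_i\iff(x_i,y)\text{ is critical at step }i .
\end{equation}

\begin{lemma}\label{lem:drift}
For $1\le i<n$, we have $\E[Z_{i+1}]\le\big(1-\frac{2}{n-i+1}\big)\,\E[Z_i]$.
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:affected}]
The pairs critical at step $i$ are determined by $x_1,\dots,x_{i-1}$ and involve none of these vertices. So~\eqref{eq:fire} gives $\E|\A_i|=\E[Z_i]/(n-i+1)$. By Lemma~\ref{lem:drift} and induction from $Z_1=2$,
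\[
\E[Z_i]\le\frac{2(n-i+1)(n-i)}{n(n-1)},\qquad\text{and hence}\qquad\E|\A_i|\le\frac{2(n-i)}{n(n-1)} .
\]
The last bounds sum to $1$ over $i=1,\dots,n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Condition on $x_1,\dots,x_{i-1}$, so that $x_i$ is uniform among $\ell=n-i+1$ vertices. Let $B(y)=N_i(y)\cap N_i'(y)$.

\smparagraph{Pairs lost.}
Let $(x,y)$ be critical at step $i$. If $x_i\in B(y)\cup\{x,y\}$, then $y$ is killed in at least one run, and the pair stops being critical. These are $|B(y)|+2$ distinct vertices, all among the $\ell$ candidates. So the pair is lost with probability at least $(|B(y)|+2)/\ell$.

\smparagraph{Pairs gained.}
Let $(y,z)$ be critical at step $i+1$ but not at step $i$. Since alive sets shrink, $z\in U_i\cap U_i'$, and $y$ lies in at least one of $N_i(z)$ and $N_i'(z)$. As the pair was not critical, $y$ lies in both. Thus $y$ and $z$ are adjacent in both graphs and alive in both runs before step $i$. In particular, $z\in B(y)$. The pair can only have become critical because step $i$ killed $y$ in exactly one run, so $(x_i,y)$ was critical by~\eqref{eq:fire}.

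Charge the new pair $(y,z)$ to $(x_i,y)$. A critical pair $(x,y)$ is charged only if $x_i=x$, which has probability $1/\ell$, and then at most $|B(y)|$ times.

\medskip
Summing over the pairs $(x,y)$ critical at step $i$,
\[
\E[Z_{i+1}\mid x_1,\dots,x_{i-1}]\le\sum_{(x,y)}\Big(1-\frac{|B(y)|+2}{\ell}+\frac{|B(y)|}{\ell}\Big)=\Big(1-\frac2\ell\Big)Z_i .\qedhere
\]
\end{proof}

\section{Putting Everything Together: Proof of Theorem~\ref{thm:main}}\label{sec:wrapup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an update. Since the adversary is oblivious, $G$ and $G'$ do not depend on $\pi$, so Theorem~\ref{thm:affected} and Proposition~\ref{prop:degree} apply. Every adjustment is made to an affected vertex, and $\E|\A|\le1$. This proves the bound on adjustments.

Let $d_i=\min\{\Delta,10n\ln n/i\}$. Bounding $d_i$ by $\Delta$ for $i\le\lceil n/\Delta\rceil$ and by $10n\ln n/i$ for larger $i$ gives $\sum_i d_i\le2n+10n\ln n\ln\Delta$. By Proposition~\ref{prop:degree} for $G$ and for $G'$, we have $D_i\le d_i$ for all $i$, except with probability $2n^{-3}$. Also, $\sum_i|\A_i|D_i\le n^2$ always. Since $\E|\A_i|\le2/n$,
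\begin{equation}\label{eq:sum}
\E\Big[\sum_{i=1}^n|\A_i|\,D_i\Big]\le\sum_{i=1}^n d_i\,\E|\A_i|+2n^{-3}\cdot n^2\le\frac2n\sum_{i=1}^n d_i+1=O(\log\Delta\cdot\log n).
\end{equation}
By Lemma~\ref{lem:update}, the expected update time is $O(\log^2\Delta\cdot\log n)$.
\end{proof}

\section{Extension: Lists in Place of Trees}\label{sec:lists}

\begin{proof}[Proof of Corollary~\ref{cor:lists}]
Replace each $T(v)$ by $\lfloor\log_2n\rfloor+1$ doubly linked lists, where list $j$ holds the edges at $v$ with label in $[2^j,2^{j+1})$. A precomputed table maps labels to list indices. The two copies of an edge point to each other, so an edge met during a scan can be moved in constant time. One global search tree, keyed by the endpoints, locates the updated edge in Line~\ref{l:edge} in $O(\log n)$ time.

For Line~\ref{l:list}, let $s$ be the largest power of two that is at most $t(v)=\tau(v)$. Scan the lists of $v$ that hold labels at least $s$, and keep the neighbors with $K(u)\ge t(v)$. By~\eqref{eq:size}, the scan meets at most $2D_s+1$ edges, so $v$ costs $O(\log n+D_s)$ time in all. Since $s>\tau(v)/2$, we have $d_s\le2d_{\tau(v)}$. The calculation in~\eqref{eq:sum} now bounds the expected update time by $O(\log\Delta\cdot\log n)$.
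\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:degree}: The Degree Bound}\label{app:degree}

\begin{proof}
Fix a vertex $v$ and a step $i$, and let $d=10n\ln n/i$. We may assume $d<n$, which forces $i\ge2$. Let $\mathcal E_j$ be the event that $v$ lies in $U_j$ and has more than $d$ neighbors in $U_j$. This event is determined by $x_1,\dots,x_{j-1}$, and $\mathcal E_{j+1}\subseteq\mathcal E_j$. Given any history in $\mathcal E_j$, the vertex $x_j$ is an alive neighbor of $v$ with probability at least $d/n$, and then it kills $v$. Hence
\[
\Pr[\mathcal E_i]\le(1-d/n)^{i-1}\le e^{-di/(2n)}=n^{-5}.
\]
A union bound over the $n^2$ choices of $v$ and $i$ completes the proof.
\end{proof}

\end{document}
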